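\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vf}{\mathbf f}
\newcommand{\vxi}{\boldsymbol\xi}
\newcommand{\vr}{\varrho}
\newcommand{\Tk}{\overline{T_k}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Steady compressible flows with $\gamma>1$]
{A short existence proof for steady 3D viscous compressible flows
with $\gamma>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The no-slip problem for the stationary barotropic Navier--Stokes
equations in a bounded three dimensional domain is studied. A short
proof is given of the theorem of Plotnikov and Weigant that a weak
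solution exists for every adiabatic exponent $\gamma>1$. The estimates
near the boundary are all derived from the convexity of the function
$a^2/(a+b)$, and they lead to a single closed inequality for the
kinetic energy.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^3$ be a bounded domain of class $C^2$. The
density $\vr\ge0$ and the velocity $\vu$ of a steady barotropic flow
of total mass $M>0$, driven by a force $\vf\in L^\infty(\Omega)$ and
adhering to the wall, solve the problem
\begin{subequations}\label{NS}
\begin{gather}
 \dv(\vr\vu)=0\quad\text{in }\Omega,\\
 \dv(\vr\vu\otimes\vu)+\nabla p(\vr)=\dv\mathbb S(\vu)+\vr\vf
 \quad\text{in }\Omega,\\
 \vu=0\quad\text{on }\partial\Omega,\qquad \int_\Omega\vr\,dx=M.
\end{gather}
\end{subequations}
The constitutive laws are
\[
 p(\vr)=\vr^\gamma,\qquad
 \mathbb S(\vu)=\mu\Big(\nabla\vu+\nabla\vu^\top-\frac23\dv\vu\,\mathbb I\Big)
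 +\nu\dv\vu\,\mathbb I .
\]
Of the viscosities we require only ellipticity,\footnote{This includes
the range $\mu>0$, $\nu+\mu/3>0$ used in the proofs of \cite{PW}. In
the introduction to the arXiv version of \cite{PW}, the letters $\mu$
and $\nu$ are interchanged in the last inequality.}
\[
 \mu>0,\qquad \lambda:=\tfrac43\mu+\nu>0 .
\]
A pair $(\vu,\vr)\in W^{1,2}_0(\Omega)\times L^\gamma(\Omega)$ is
called a weak solution if $\vr\ge0$ has integral $M$, the function
$\vr|\vu|^2$ is integrable, and
\begin{gather}
 \int_\Omega\big(\vr\vu\otimes\vu+p(\vr)\mathbb I\big):\nabla\vxi\,dx
 =\int_\Omega\big(\mathbb S(\vu):\nabla\vxi-\vr\vf\cdot\vxi\big)\,dx,
 \label{mom}\\
 \int_\Omega\vr\vu\cdot\nabla\zeta\,dx=0\label{cont}
\end{gather}
for all $\vxi\in C^\infty_0(\Omega)$ and $\zeta\in C^\infty(\bar\Omega)$.

The existence theory for large data begins with Lions \cite{Lions}, who
treated $\gamma>5/3$. Novo \& Novotn\'y \cite{NN} adapted the method of
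Feireisl \cite{F} to steady flows and reached $\gamma>3/2$ for
potential forces; see also \cite{NS}. Further progress rests on
estimates for potentials of the pressure, which were introduced by
Plotnikov \& Soko\l owski \cite{PS} and Frehse, Goj \& Steinhauer
\cite{FGS}, and developed by B\v rezina \& Novotn\'y \cite{BN}. With
their help Frehse, Steinhauer \& Weigant \cite{FSW} solved \eqref{NS}
for $\gamma>4/3$.

Jiang \& Zhou \cite{JZ1} estimated potentials of the kinetic energy as
well, and obtained all $\gamma>1$ in the periodic case. Jessl\'e \&
Novotn\'y \cite{JN} did the same for slip boundary conditions. For the
no-slip condition this range was announced in the preprint \cite{JZ2}
(see Remark~\ref{chord} below) and was established by Plotnikov \&
Weigant \cite{PW}. Related results are surveyed in \cite{MPZ}. Our
purpose is to give a simpler proof of the theorem of \cite{PW}, which
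we state with an explicit exponent. Put
\begin{equation}\label{theta}
 \theta=\frac1{18}\min\{\gamma-1,1\},\qquad s=1+\theta .
\end{equation}

\begin{thm}\label{main}
Let $\gamma>1$. For any bounded $C^2$ domain $\Omega$, any
$\vf\in L^\infty(\Omega)$ and any $M>0$, there is a weak solution of
\eqref{NS} with
\[
 \|\vu\|_{W^{1,2}_0(\Omega)}+\|\vr\|_{L^{s\gamma}(\Omega)}
 +\|\vr|\vu|^2\|_{L^s(\Omega)}\le c .
\]
The constant $c$ is determined by $\Omega$, $\gamma$, $\mu$, $\nu$, $M$
and $\|\vf\|_{L^\infty(\Omega)}$.
\end{thm}

We start from the usual approximation. Replace $p$ by
\[
 p_\epsilon(\vr)=\vr^\gamma+\epsilon\vr^\Gamma,\qquad
 \Gamma=\max\{\gamma,4\},\quad 0<\epsilon\le1 .
\]
By the theorem of Lions for large exponents (\cite[Ch.~6]{Lions}; see
also \cite[Ch.~4]{NS}), problem \eqref{NS} with the pressure
$p_\epsilon$ has a weak solution such that $\vr\in L^{2\Gamma}(\Omega)$.
We call any such solution a \emph{regularized solution}. The difficulty
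is to estimate it independently of $\epsilon$.

\begin{thm}\label{apriori}
Every regularized solution satisfies
\begin{equation}\label{bound}
 \|\vu\|_{W^{1,2}_0(\Omega)}+\|p_\epsilon(\vr)\|_{L^s(\Omega)}
 +\|\vr|\vu|^2\|_{L^s(\Omega)}\le c ,
\end{equation}
where $c$ depends on the same quantities as in Theorem~\ref{main}.
\end{thm}

In \cite{PW} the corresponding estimate is reached in two stages. The
first is a bootstrap for two functionals weighted by powers of the
distance to the boundary. It uses a weighted Bogovskii estimate and an
embedding theorem for measures with bounded Green potential. The second
stage removes the weight from the kinetic energy by means of a
reflected test field and another bootstrap.

The proof below has one unknown quantity, $E=1+\|\vr|\vu|^2\|_{L^s}$,
and no weighted norms. Let $\varphi$ be the regularized distance to
$\partial\Omega$. We test the momentum equation with the gradient of
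\begin{equation}\label{Phi}
 \frac{\varphi^2}{\varphi+w},
\end{equation}
where $w$ is a positive function at our disposal. This gradient
vanishes on the boundary for every $w$. Since $a^2/(a+b)$ is convex,
the terms of the Hessian which are produced by cutting off at the
boundary form a nonnegative matrix, and they need not be estimated. One
choice of $w$ shows that a power of the density has integral
$O((E\delta)^{1/2})$ over the layer $\varphi\sim\delta$. A second
choice shows that a potential of the kinetic energy in this layer is
$O(E\delta^{-1/2})$. The Cauchy inequality multiplies the two bounds,
and summation over the layers gives $(E-1)^s\le cE$.

Several ingredients are borrowed. The use of the singular field
$(x-y)|x-y|^{-\alpha}$, followed by a trace inequality for $\vu$, comes
from \cite{PS,FGS,BN,JZ1}. Normal test fields with denominators of the
form $\varphi+|x-y|^m$ occur in \cite{FSW,JZ2}. The parabolic scaling
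at the boundary, and the idea of paying for a degenerate potential
estimate with a pressure bound near the wall, are in \cite{PW}. Pairing
a positive momentum flux with a convex potential is also the basis of
Serre's compensated integrability \cite{Serre}, which is applied to
nonstationary viscous flows in \cite{HPZ}. What appears to be new is
the function \eqref{Phi} and the layerwise argument that it permits.

Theorem~\ref{apriori} is proved in Sections~\ref{layers} and
\ref{kinetic}. Theorem~\ref{main} follows from it by the compactness
method of Lions and Feireisl. That step is quoted as known in
\cite{PW}; we write it out in the Appendix for completeness.

\section{Notation. Auxiliary results}

\noindent{\bf Notation.} The letter $c$ stands for positive constants
that depend only on the quantities listed in Theorem~\ref{main}. We
write $\|\cdot\|_m$ for the norm of $L^m(\Omega)$. Integrals with no
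domain indicated are taken over $\Omega$.

The distance to $\partial\Omega$ is of class $C^2$ near the boundary
\cite[Lemma~14.16]{GT}. Hence we can fix $\varphi\in C^2(\bar\Omega)$
which coincides with it near $\partial\Omega$ and satisfies
$0<\varphi\le1$ in $\Omega$. There is $\delta_0>0$ such that
$|\nabla\varphi|=1$ wherever $\varphi\le\delta_0$. For $0<\delta\le1$
define the layer
\[
 D_\delta=\{x\in\Omega:\ \delta/2<\varphi(x)\le\delta\}.
\]
The layers with $\delta=1,\frac12,\frac14,\dots$ form a partition of
$\Omega$.

\medskip
\noindent{\bf Auxiliary lemmas.} The first lemma contains the only two
integrals involving $\varphi$ that we have to compute.

\begin{lem}\label{geom}
For $0<\delta\le1$ and $y\in\Omega$,
\begin{equation}\label{ints}
 \int\frac{dx}{(\varphi+\delta)^2}\le\frac c\delta,\qquad
 \int\frac{dx}{(\varphi\,|x-y|^2)^{1-\theta/2}}\le c .
\end{equation}
In particular, $|D_\delta|\le c\delta$.
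\end{lem}

\begin{proof}
Cover $\partial\Omega$ by finitely many cylinders in each of which,
after a rotation, $\Omega$ is given by $x_3>a(x')$ with
$x'=(x_1,x_2)$, and $\varphi\ge c^{-1}(x_3-a(x'))$. In such a cylinder
use $|x-y|\ge|x'-y'|$ and integrate first in $x_3$, then in $x'$. In
the rest of $\Omega$ the function $\varphi$ is bounded from below.
\end{proof}

The second lemma is the renormalization property of DiPerna \& Lions.
It results from their commutator lemma \cite[Lemma~II.1]{DL}; see also
\cite[Ch.~3]{NS}. In Theorem~\ref{apriori} it serves only to justify
the energy identity.

\begin{lem}\label{renorm}
Let $\vv\in W^{1,2}_0(\Omega)$ and $\sigma,g\in L^2(\Omega)$,
$\sigma\ge0$, be extended by zero, and let $\dv(\sigma\vv)=g$ in
$\mathcal D'(\mathbb R^3)$. If $b\in C^1[0,\infty)$ is constant near
infinity, then
\[
 \dv(b(\sigma)\vv)+(\sigma b'(\sigma)-b(\sigma))\dv\vv=b'(\sigma)g
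 \quad\text{in }\mathcal D'(\mathbb R^3).
\]
\end{lem}

Suppose that $B\in C[0,\infty)$ is constant near zero and near
infinity. The function $b(t)=-t\int_t^\infty B(z)z^{-2}\,dz$ is affine
near zero, constant near infinity, and solves $tb'-b=B$. For this $b$,
integration of the last identity gives
\begin{equation}\label{Bid}
 \int B(\sigma)\dv\vv\,dx=\int b'(\sigma)g\,dx .
\end{equation}

\section{Pressure estimates. Estimates in boundary layers}\label{layers}

In this section and the next, $(\vu,\vr)$ is a fixed regularized
solution, and
\[
 p=p_\epsilon(\vr),\qquad e=\vr|\vu|^2,\qquad
 \mathbb P=\vr\vu\otimes\vu+p\,\mathbb I,\qquad E=1+\|e\|_s .
\]
The matrix $\mathbb P$ is symmetric and nonnegative, and
$\tr\mathbb P=e+3p$. Since $\vr\in L^{2\Gamma}\subset L^8$ and
$\vu\in L^6$, both $p$ and $e$ belong to $L^2$. Thus $E$ is finite, and
\eqref{mom} holds for all $\vxi\in W^{1,2}_0(\Omega)$. For such $\vxi$,
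\begin{equation}\label{lame}
 \int\mathbb S(\vu):\nabla\vxi\,dx
 =\int\big(\mu\curl\vu\cdot\curl\vxi+\lambda\dv\vu\,\dv\vxi\big)\,dx .
\end{equation}
We begin with the standard bounds for the velocity and the pressure.

\begin{lem}\label{basic}
We have
\begin{equation}\label{up}
 \|\vu\|_{W^{1,2}_0(\Omega)}\le cE^{1/4},\qquad \|p\|_s\le cE .
\end{equation}
\end{lem}

\begin{proof}
Apply \eqref{Bid} with $\sigma=\vr$, $g=0$ and
$B=\min\{\max\{p_\epsilon,1/N\},N\}$, and let $N\to\infty$. This gives
$\int p\dv\vu\,dx=0$. Next, $\vr\vu\in L^3$ and $|\vu|^2\in W^{1,3/2}$,
so \eqref{cont} holds for $\zeta=|\vu|^2$. Hence
$\int\mathbb P:\nabla\vu\,dx=0$, and \eqref{mom} with $\vxi=\vu$ yields
\[
 \min\{\mu,\lambda\}\|\nabla\vu\|_2^2\le\int\vr\vf\cdot\vu\,dx
 \le cM^{1/2}\|e\|_1^{1/2}\le cE^{1/2}.
\]
This is the first estimate. Together with \eqref{mom} it shows that
\begin{equation}\label{test}
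 \int\mathbb P:\nabla\vxi\,dx\le c\big(E^{1/4}\|\nabla\vxi\|_2
 +\|\vxi\|_\infty\big)\quad\text{for all }
 \vxi\in W^{1,2}_0(\Omega)\cap L^\infty(\Omega).
\end{equation}

Let $m=s/(s-1)>3$, and denote mean values over $\Omega$ by
$\langle\cdot\rangle$. By the Bogovskii lemma \cite[Sect.~III.3]{Galdi},
for each $g\in L^m(\Omega)$ there is $\vxi\in W^{1,m}_0(\Omega)$ with
$\dv\vxi=g-\langle g\rangle$ and
$\|\vxi\|_\infty+\|\nabla\vxi\|_m\le c\|g\|_m$. Inserting it in
\eqref{test} we get $\int(p-\langle p\rangle)g\,dx\le cE\|g\|_m$, that
is, $\|p-\langle p\rangle\|_s\le cE$. The set $\{\vr\le2M/|\Omega|\}$
has measure at least $|\Omega|/2$, and $p\le c$ on it. Therefore
$\langle p\rangle\le cE$, and the second estimate follows.
\end{proof}

The next lemma is the main point of the paper.

\begin{lem}\label{key}
Let $w\in C^1(\bar\Omega)\cap W^{2,2}(\Omega)$ be positive on
$\bar\Omega$, with $\|\nabla w\|_\infty+\|\nabla^2w\|_2\le c$. Put
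$h=\varphi+w$ and $\tau=\varphi/h$. Then
\begin{equation}\label{keyineq}
 \int\mathbb P:\big(2h\,\nabla\tau\otimes\nabla\tau-\tau^2\nabla^2w\big)\,dx
 \le c\big(E+E^{1/4}\|h^{-1}\|_2\big).
\end{equation}
\end{lem}

\begin{proof}
Take
\[
 \vxi=\nabla(\varphi^2/h)=2\tau\nabla\varphi-\tau^2\nabla h .
\]
Since $h\nabla\tau=\nabla\varphi-\tau\nabla h$, we have
\[
 \nabla\vxi=2h\,\nabla\tau\otimes\nabla\tau-\tau^2\nabla^2w
 +(2\tau-\tau^2)\nabla^2\varphi .
\]
Here $0\le\tau\le1$ and $|h\nabla\tau|\le c$. Consequently
$\|\vxi\|_\infty\le c$ and $\|\nabla\vxi\|_2\le c(1+\|h^{-1}\|_2)$.
Moreover $\vxi$ vanishes on $\partial\Omega$ because $\tau$ does, so
\eqref{test} applies. By \eqref{up}, the term with $\nabla^2\varphi$
contributes at most $c\|\mathbb P\|_1\le cE$.
\end{proof}

We use Lemma~\ref{key} twice. A constant $w$ controls the density in a
layer.

\begin{lem}\label{density}
For $0<\delta\le1$,
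\begin{equation}\label{dens}
 \int_{D_\delta}\vr^{1+9\theta}\,dx\le c\,(E\delta)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Take $w=\delta$. If $\delta\le\delta_0$, then
$2h|\nabla\tau|^2=2\delta^2h^{-3}\ge(4\delta)^{-1}$ in $D_\delta$.
Since $\mathbb P\ge p\,\mathbb I\ge0$, it follows from \eqref{keyineq}
and Lemma~\ref{geom} that
\[
 J:=\int_{D_\delta}(1+p)\,dx\le c\delta\big(E+E^{1/4}\delta^{-1/2}\big)
 \le c\big(E\delta+(E\delta)^{1/2}\big).
\]
For $\delta>\delta_0$ the same bound is contained in \eqref{up}. By
\eqref{theta}, both $\vr^{1+9\theta}$ and $\vr^{1+18\theta}$ are at
most $1+p$. Hence the integral in \eqref{dens} is at most $J$ and, by
the Cauchy inequality, it is also at most $(MJ)^{1/2}$. Use the first
bound if $E\delta\le1$ and the second one if $E\delta>1$.
\end{proof}

A function $w$ with a concave singularity at a point controls the
potential of the kinetic energy at that point.

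\begin{lem}\label{potential}
For $0<\delta\le1$ and $y\in\Omega$,
\begin{equation}\label{pot}
 \int_{D_\delta}\frac{e(x)}{|x-y|^{1-\theta}}\,dx\le cE\delta^{-1/2}.
\end{equation}
\end{lem}

\begin{proof}
Write $r=|x-y|$ and take
\[
 w=2(\delta+r^2)-\delta^{(1-\theta)/2}\,r^{1+\theta}.
\]
The subtracted term is a geometric mean of $\delta$ and $r^2$, so
$\delta+r^2\le w\le2(\delta+r^2)$. Also $|\nabla w|\le c$ and
$|\nabla^2w|\le c\,r^{\theta-1}$, so $w$ is admissible in
Lemma~\ref{key}, uniformly in $\delta$ and $y$. The eigenvalues of
$\nabla^2r^{1+\theta}$ are $(1+\theta)r^{\theta-1}$ and
$\theta(1+\theta)r^{\theta-1}$. Therefore
\[
 -\nabla^2w\ge\big(\theta\,\delta^{(1-\theta)/2}r^{\theta-1}-4\big)\mathbb I .
\]
As $h$ dominates each of $\delta$, $\varphi$ and $r^2$, we have
$h^{-2}\le\delta^{-\theta}(\varphi r^2)^{\theta/2-1}$, and \eqref{ints}
gives $\|h^{-1}\|_2\le c\delta^{-\theta/2}$. Now drop the first,
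nonnegative, term in \eqref{keyineq}. Since $e\le\tr\mathbb P$ and
$\|\tr\mathbb P\|_1\le cE$, we obtain
\[
 \delta^{(1-\theta)/2}\int\tau^2e\,r^{\theta-1}\,dx\le cE\delta^{-\theta/2}.
\]
In the part of $D_\delta$ where $r^2\le\delta$ we have $h\le5\delta$
and $\tau\ge1/10$, so this part contributes at most $cE\delta^{-1/2}$
to \eqref{pot}. In the remaining part $r^{\theta-1}\le\delta^{-1/2}$,
and it suffices to recall that $\|e\|_1\le cE$.
\end{proof}

\begin{rmk}\label{chord}
The loss in \eqref{pot} has a geometric origin. In the unit ball,
consider a tube of radius $\delta/8$ around a chord with direction
$\mathbf a$ whose midpoint lies at depth $3\delta/4$. The tensor equal
to $\mathbf a\otimes\mathbf a$ in the tube and to zero outside it is
nonnegative and divergence free in the ball. The length of the tube is
of order $\delta^{1/2}$. Hence, at the midpoint, the potential of order
$1-\theta$ of the trace is at least a constant times
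$\delta^{-(1-\theta)/2}$ times the $L^1$ norm of the trace. Thus a
potential bound that is uniform up to a curved boundary, of the type
stated in \cite[Theorem~2.2]{JZ2}, fails for general nonnegative
divergence free tensors.
\end{rmk}

\section{Estimate of the kinetic energy. Proof of
Theorem~\ref{apriori}}\label{kinetic}

We first convert \eqref{pot} into an integral bound. The argument is an
elementary case of the Adams trace inequality, see \cite[Ch.~7]{AH}.

\begin{lem}\label{trace}
For $0<\delta\le1$,
\begin{equation}\label{tr}
 \int_{D_\delta}e^{1-\theta}|\vu|^2\,dx
 \le cE^{1/2}\big(E\delta^{-1/2}\big)^{1-\theta}.
\end{equation}
\end{lem}

\begin{proof}
Let $r=|x-y|$. A function in $W^{1,2}_0(\Omega)$ satisfies
$|\vu(x)|\le c\int|\nabla\vu(y)|\,r^{-2}\,dy$ almost everywhere
\cite[Lemma~7.14]{GT}. Since $r^{\theta-3}$ is integrable, the Cauchy
inequality gives
\[
 |\vu(x)|^2\le c\int|\nabla\vu(y)|^2\,r^{-1-\theta}\,dy .
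\]
On the other hand, by the H\"older inequality and \eqref{pot}, for
every $y\in\Omega$,
\[
 \int_{D_\delta}e^{1-\theta}r^{-1-\theta}\,dx
 =\int_{D_\delta}\big(e\,r^{\theta-1}\big)^{1-\theta}
 \big(r^{\theta-3}\big)^{\theta}\,dx
 \le c\big(E\delta^{-1/2}\big)^{1-\theta}.
\]
The Fubini theorem and \eqref{up} complete the proof.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{apriori}.}
Where $\vr\le|\vu|$ we have $e\le|\vu|^3$. Where $\vr>|\vu|$ we have
$e\le\vr^3$, and so
\[
 e^{2s}=e^{1-\theta}\cdot\vr|\vu|^2\cdot e^{3\theta}
 \le e^{1-\theta}|\vu|^2\,\vr^{1+9\theta}.
\]
Thus, almost everywhere in $\Omega$,
\[
 e^s\le|\vu|^{3s}+\big(e^{1-\theta}|\vu|^2\big)^{1/2}
 \big(\vr^{1+9\theta}\big)^{1/2}.
\]
By the Cauchy inequality, \eqref{tr} and \eqref{dens}, the integral of
the last term over $D_\delta$ does not exceed
\[
 c\Big(E^{1/2}\big(E\delta^{-1/2}\big)^{1-\theta}(E\delta)^{1/2}\Big)^{1/2}
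 =cE^{1-\theta/2}\delta^{\theta/4}.
\]
These bounds are summable over $\delta=2^{-j}$, $j\ge0$. Since $3s<4$,
the Sobolev inequality and \eqref{up} give
$\int|\vu|^{3s}\,dx\le cE^{3s/4}\le cE$. Altogether,
\[
 (E-1)^s=\int e^s\,dx\le cE .
\]
As $E$ is finite and $s>1$, we conclude that $E\le c$. Now \eqref{up}
yields \eqref{bound}. \qed

\appendix
\section{Passage to the limit. Proof of Theorem~\ref{main}}

This appendix follows the method of Lions \cite{Lions} and Feireisl
\cite{F}, adapted to steady flows in \cite{NN,NS}. We shall use the
following fact.
\begin{itemize}
\item[(E)] If $g_n\rightharpoonup g$ in $L^1(\Omega)$, $v_n\to v$ almost
everywhere, and $g_nv_n$ is bounded in $L^m(\Omega)$ for some $m>1$,
then $g_nv_n\rightharpoonup gv$ in $L^m(\Omega)$.
\end{itemize}
Indeed, every weak limit point of $g_nv_n$ equals $gv$ on each set
where $v$ is bounded and $v_n\to v$ uniformly. By the Egorov theorem,
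such sets exhaust $\Omega$ up to a null set.

Fix a concave nondecreasing function $T\in C^1[0,\infty)$ with $T(t)=t$
for $t\le1$ and $T(t)=2$ for $t\ge3$. Put $T_k(t)=kT(t/k)$ for
$k\in\mathbb N$. Let $(\vu_n,\vr_n)$ be regularized solutions with
$\epsilon_n\to0$, and let $p_n=p_{\epsilon_n}(\vr_n)$. By
Theorem~\ref{apriori} we may assume that $\vu_n\to\vu$ weakly in
$W^{1,2}_0$, strongly in $L^2$ and almost everywhere, and that
\[
 \vr_n\rightharpoonup\vr\ \text{ in }L^{s\gamma},\qquad
 p_n\rightharpoonup\bar p\ \text{ in }L^s,\qquad
 T_k(\vr_n)\overset{*}{\rightharpoonup}\Tk\ \text{ in }L^\infty
 \ \text{ for all }k .
\]
The term $\epsilon_n\vr_n^\Gamma$ tends to zero in measure and is
bounded in $L^s$, so it tends to zero in $L^1$. Since
$\vr_n|\vu_n|\le\vr_n+\vr_n|\vu_n|^2$, two applications of (E) show
that $\vr_n\vu_n\rightharpoonup\vr\vu$ and
$\vr_n\vu_n\otimes\vu_n\rightharpoonup\vr\vu\otimes\vu$ in $L^s$. Hence
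$(\vu,\vr)$ has mass $M$, obeys the estimate of Theorem~\ref{main}, and
satisfies \eqref{mom}--\eqref{cont} with $\bar p$ in place of $p(\vr)$.
It remains to prove that $\vr_n\to\vr$ in $L^1$, for then
$\bar p=\vr^\gamma$. Note that the $L^\gamma$ bound implies
\begin{equation}\label{tails}
 \|T_k(\vr_n)-\vr_n\|_1+\|T_k(\vr)-\vr\|_1+\|\Tk-\vr\|_1\le ck^{1-\gamma}.
\end{equation}

\medskip
\noindent{\bf The effective viscous flux.}
Fix $k$ and put $z_n=T_k(\vr_n)-\Tk$. Let $\psi_n$ be the Newtonian
potential of $z_n$, so that $\Delta\psi_n=z_n$ in $\Omega$. By the
Calder\'on--Zygmund inequality, $\psi_n\rightharpoonup0$ in
$W^{2,m}(\Omega)$ for all $m<\infty$, and hence $\psi_n\to0$ in
$C^1(\bar\Omega)$. Insert $\vxi=\nabla(\eta\psi_n)$, with
$\eta\in C_0^\infty(\Omega)$, into the momentum equation for
$(\vu_n,\vr_n)$. In view of \eqref{lame} we obtain
\[
 \int\eta\,(p_n-\lambda\dv\vu_n)z_n\,dx
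 +\sum_i\int\eta\,u_n^iG_n^i\,dx\to0,\qquad
 G_n^i=\vr_n\vu_n\cdot\nabla\partial_i\psi_n .
\]
Both $G_n^i$ and $u_n^iG_n^i$ are bounded in $L^m$ for $1<m<s$.
Moreover, $G_n^i=\dv(\vr_n\vu_n\,\partial_i\psi_n)\to0$ in
distributions. By (E), the sum tends to zero. Since
$(p_n-\lambda\dv\vu_n)z_n$ is bounded in $L^s$, we may then replace
$\eta$ by $1$. Finally, $\int T_k(\vr_n)\dv\vu_n\,dx=0$, by \eqref{Bid}
with $B=\max\{T_k,1/N\}$ and $N\to\infty$. Therefore
\begin{equation}\label{flux}
 \lim_n\int\vr_n^\gamma z_n\,dx=\lambda\lim_n\int z_n\dv\vu_n\,dx
 =-\lambda\int\Tk\dv\vu\,dx .
\end{equation}

\medskip
\noindent{\bf Oscillations of the density.}
Put $\omega_k=\limsup_n\|T_k(\vr_n)-T_k(\vr)\|_{\gamma+1}$. For
$a,b\ge0$ we have
$|T_k(a)-T_k(b)|^{\gamma+1}\le(a^\gamma-b^\gamma)(T_k(a)-T_k(b))$.
Convexity gives $\bar p\ge\vr^\gamma$, and concavity gives
$\Tk\le T_k(\vr)$. Thus
\begin{equation}\label{osc}
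 \omega_k^{\gamma+1}\le\lim_n\int\vr_n^\gamma z_n\,dx
 +\int(\bar p-\vr^\gamma)(\Tk-T_k(\vr))\,dx
 \le\lim_n\int\vr_n^\gamma z_n\,dx .
\end{equation}
By weak lower semicontinuity, $\|\Tk-T_k(\vr)\|_{\gamma+1}\le\omega_k$,
whence $\limsup_n\|z_n\|_{\gamma+1}\le2\omega_k$. The first equality in
\eqref{flux} now gives $\omega_k^{\gamma+1}\le c\,\omega_k$. Hence
$\omega_k\le c$ for all $k$.

\medskip
\noindent{\bf Strong convergence.}
Apply Lemma~\ref{renorm} to $(\vu_n,\vr_n)$ with $b=T_k$ and let
$n\to\infty$. We get $\dv(\Tk\,\vu)=g_k$ in $\mathcal D'(\mathbb R^3)$,
where $g_k$ is the weak $L^2$ limit of
$(T_k(\vr_n)-\vr_nT_k'(\vr_n))\dv\vu_n$. The coefficient of $\dv\vu_n$
lies between $0$ and $2k$, and it vanishes unless $\vr_n>k$.

Let $B$ and $b$ be as in \eqref{Bid}, both constant on $[j,\infty)$,
and let $k\ge2j$. At points where $\Tk\le j$ and $\vr_n>k$ we have
$z_n\ge k/2$. By \eqref{Bid} and the Cauchy and Chebyshev inequalities,
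\begin{align*}
 \Big|\int B(\Tk)\dv\vu\,dx\Big|
 &\le\|b'\|_\infty\int_{\{\Tk\le j\}}|g_k|\,dx\\
 &\le c\|b'\|_\infty\,k\limsup_n|\{z_n\ge k/2\}|^{1/2}
 \le c\|b'\|_\infty\,k^{(1-\gamma)/2}.
\end{align*}
Letting $k\to\infty$ and using \eqref{tails}, we find that
$\int B(\vr)\dv\vu\,dx=0$. As before, this identity extends to $B=T_k$.
Then \eqref{flux} and \eqref{osc} give
\[
 \omega_k^{\gamma+1}\le\lambda\int\big(T_k(\vr)-\Tk\big)\dv\vu\,dx .
\]
The functions $T_k(\vr)-\Tk$ are bounded in $L^{\gamma+1}$ and tend to
zero in $L^1$. Since $\gamma+1>2$, they tend to zero in $L^2$, and so
$\omega_k\to0$. By \eqref{tails},
\[
 \limsup_n\|\vr_n-\vr\|_1\le c\big(\omega_k+k^{1-\gamma}\big)\to0
 \quad\text{as }k\to\infty .
\]
This proves Theorem~\ref{main}. \qed

\end{document}
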